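\documentclass[10pt,conference]{IEEEtran}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\PUN{\mathcal{PU}_n}
\def\UN{\mathcal{U}_n}
\def\cR{\mathcal{R}}
\def\mU{\mathbf{U}}
\def\mV{\mathbf{V}}
\def\mI{\mathbf{I}}
\def\mA{\mathbf{A}}
\def\mB{\mathbf{B}}
\def\mH{\mathbf{H}}
\def\rmH{{\rm H}}
\def\eK{\mathsf{K}}
\def\eE{\mathsf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Linear Programming Bounds for Codes in the Projective Unitary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many gates fit in the projective unitary group $\PUN$ at pairwise chordal distance at least $\delta$. For every fixed $0<\delta<1$ and all large $n$, we improve the kissing-radius Hamming bound of Yadav, Bayanifar and Tirkkonen by a factor larger than $2^{n^2/2}$. At every such $\delta$, the new bound is also exponentially smaller than the optimal Delsarte bound for the surrounding sphere, whose exponent was determined recently. It is within a factor $2^{0.3967n^2}$ of the Gilbert--Varshamov bound. The proof rests on two linear programming bounds. The first treats the characters of the unitary group as configurations of free fermions. The second moves part of the code into a product of two spheres. We further show that, as $\delta\to0$, the constant term of the optimal rate is given exactly by the Euclidean sphere packing exponent. Finally, we give an Elias bound valid for every $n$, and the large-$n$ distortion and covering radius at every rate.
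\end{abstract}

\begin{IEEEkeywords}
Projective unitary group, chordal distance, Hamming bound, linear programming bound, sphere packing, rate--distortion function.
\end{IEEEkeywords}

\section{Introduction}

A quantum gate on an $n$-dimensional system is a unitary matrix whose global phase cannot be observed. A finite library of gates is therefore a code in the projective unitary group $\PUN$. Approximation errors in gate synthesis are often measured by a phase invariant chordal distance~\cite{Fowler,KMM}. A basic question is how large a library can be if its gates are at distance at least $\delta$ from each other.

In~\cite{YBT}, Yadav, Bayanifar and Tirkkonen compute the measure of small chordal balls in $\PUN$. They deduce Gilbert--Varshamov (GV), Hamming and distortion bounds, and they tighten the Hamming bound by means of the kissing radius. Sphere-packing bounds and ball volumes for the unitary group $\UN$ appear in~\cite{Henkel,HanRosenthal,Pitaval,Wei}. For small $\delta$, the upper and lower bounds of~\cite{YBT} differ by a factor of about $2^{n^2-1}$.

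Delsarte's linear programming (LP) method is applied to $\UN$ in~\cite{CreignouDiet} and to $\PUN$ in~\cite{RoyScott}. Asymptotic LP bounds for Grassmann and Stiefel manifolds of fixed rank are derived in~\cite{Bachoc,BBL}. The rank of $\UN$ grows with $n$, and we know of no earlier asymptotic LP bound specific to this regime.

One can also regard unitary matrices as points of a sphere in $\mathbb{R}^{2n^2}$. The Kabatiansky--Levenshtein bound for spherical codes~\cite{KL} was improved in~\cite{OpenAI}, and Salmon~\cite{Salmon} then found the exact exponent of the spherical Delsarte program. For Euclidean packings, the Cohn--Elkies exponent was determined in~\cite{OpenAI} and surpassed by Zubrilina~\cite{Zubrilina}. To our knowledge, the best available bound for $\PUN$ with large $n$ is the smaller of the bound of~\cite{YBT} and the spherical bound of~\cite{Salmon}.

Here we improve both bounds exponentially, at every distance. With $s=1-\delta^2$, we show that a code has at most $e^{n^2(\cR^*(s)+o(1))}$ elements, where
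\begin{equation}\label{eq:star}
\cR^*(s)=\begin{cases}
s^2\ln\dfrac{2\sqrt e}{s}-\dfrac{3s^4}{16}, & s\le\frac12,\\[2mm]
\dfrac14-\dfrac12\ln\big(2(1-s)\big)+\gamma, & s>\frac12.
\end{cases}
\end{equation}
The constant $\gamma=0.27490\ldots$ is the Delsarte exponent for kissing numbers. The two branches are special cases of Theorems~\ref{th:first} and~\ref{th:second}, and Theorem~\ref{th:compare} proves the improvement. Theorem~\ref{th:small} shows that finding the optimal constant as $\delta\to0$ is equivalent to finding the Euclidean sphere packing exponent.

Section~\ref{sec:prelim} fixes notation and states the results on spherical codes that we use. Section~\ref{sec:geom} treats balls of fixed radius. The packing bounds are proved in Section~\ref{sec:bounds}, and distortion is considered in Section~\ref{sec:dist}. Section~\ref{sec:compare} compares the bounds, and Section~\ref{sec:concl} concludes.

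\section{Preliminaries}\label{sec:prelim}

\subsection{The Projective Unitary Group}

Let $n\ge2$. The group $\PUN$ is the quotient of $\UN$ by the scalar matrices, and has dimension $D=n^2-1$. We write $\mu$ for the Haar probability measure on either group, and $\tau=\frac1n\Tr$. The chordal distance is
\begin{equation}\label{eq:dist}
d(\mU,\mV)=\sqrt{1-|\tau(\mU^\rmH\mV)|}=\min_{\phi}\|\mU-e^{i\phi}\mV\|,
\end{equation}
where $\|\cdot\|=\|\cdot\|_F/\sqrt{2n}$ is the scaled Frobenius norm. The closed ball of radius $R$ around $\mI$ is $B(R)$.

\subsection{The Packing Problem}

Let $A_n(\delta)$ be the largest cardinality of a code in $\PUN$ with minimum distance at least $\delta$. Throughout, $0<\delta<1$ and
\[
s=1-\delta^2,\qquad \cR(\delta)=\limsup_{n\to\infty}\frac{\ln A_n(\delta)}{n^2}.
\]
Any representatives of two distinct codewords satisfy
\begin{equation}\label{eq:sep}
\re\tau(\mU^\rmH\mV)\le s .
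\end{equation}
The GV bound and the tight Hamming bound of~\cite[Cor.~3]{YBT} are
\begin{equation}\label{eq:old}
\frac1{\mu(B(\delta))}\le A_n(\delta)\le\frac1{\mu(B(\underline\varrho))},
\end{equation}
where $\underline\varrho^2=1-\sqrt{(1+s)/2}$.

\subsection{Spherical Codes}

Let $F(s)$ be the exponent, in nats per dimension, of the optimal Delsarte bound for spherical codes with inner products at most $s$. It is continuous and nonnegative on $[0,1)$, with $F(0)=0$. Let $\eK,\eE$ be the complete elliptic integrals of modulus $\kappa\in(0,1)$, and $\eK',\eE'$ those of the complementary modulus. By~\cite[Thm.~1.1]{Salmon}, at $s=(\eK-\eE)/(\kappa\eK)$,
\begin{equation}\label{eq:F}
F(s)=\frac12+\frac12\ln\frac{\eK\sqrt\kappa}{\pi}+\frac{\eK\big((1+\kappa^2)\eK'-2\eE'\big)}{2\pi}.
\end{equation}
In particular $\gamma:=F(\frac12)=0.2749027\ldots$\,. By~\eqref{eq:sep}, the matrices $\mU/\sqrt n$ form a spherical code in $\mathbb{R}^{2n^2}$, so
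\begin{equation}\label{eq:sphere}
\cR(\delta)\le2F(s).
\end{equation}

A function $g$ is \emph{positive definite} on $S^{N-1}$ if the matrix $[g(\langle y_i,y_j\rangle)]$ is positive semidefinite for every finite family of unit vectors $y_i\in\mathbb{R}^N$. We use the following form of the certificates that attain $F$.

\begin{proposition}[\cite{OpenAI,Salmon}]\label{pr:kernel}
Let $0\le\sigma<1$ and $\varepsilon>0$. For all large $N$ there is a function $g:[-1,1]\to[0,\infty)$ with $g(1)\le e^{N(F(\sigma)+\varepsilon)}$ such that $g(x)-1$ and $(x-\sigma)g(x)$ are positive definite on $S^{N-1}$.
\end{proposition}

For $\sigma=0$ one takes $g=1$. Otherwise $g$ is the trace kernel of the moving projections of~\cite[Ch.~2]{OpenAI} and~\cite[Sec.~5]{Salmon}, normalized to have spherical mean one. See also~\cite[Sec.~2.1]{Zubrilina} for this formulation.

\section{Geometry of the Projective Unitary Group}\label{sec:geom}

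\subsection{Measure of Balls of Fixed Radius}

We need two known facts from random matrix theory. First, the empirical eigenvalue distribution of a Haar unitary matrix satisfies a large deviation principle in the weak topology~\cite{HiaiPetz}, with speed $n^2$ and rate function
\[
\mathcal{E}(\nu)=-\iint\ln|e^{i\theta}-e^{i\theta'}|\,d\nu(\theta)\,d\nu(\theta').
\]
Second, for $0\le t<1$, the minimum of $\mathcal{E}(\nu)$ subject to $\int\cos\theta\,d\nu=t$ is~\cite{GrossWitten,Wadia,HiaiPetz}
\begin{equation}\label{eq:I}
I(t)=\begin{cases}t^2,&t\le\frac12,\\ \frac14-\frac12\ln\big(2(1-t)\big),&t\ge\frac12.\end{cases}
\end{equation}
We denote the minimizer by $\nu_t$. For $t\le\frac12$ it has density $(1+2t\cos\theta)/2\pi$ on $(-\pi,\pi]$. For $t\ge\frac12$, the variable $y=\sin(\theta/2)$ has under $\nu_t$ the centered semicircle law of variance $v=(1-t)/2$. Its fourth moment is $2v^2$, and $\sin^2\theta=4y^2-4y^4$. Hence
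\begin{equation}\label{eq:b}
b(t):=\int\sin^2\theta\,d\nu_t=\begin{cases}\frac12,&t\le\frac12,\\ 2t(1-t),&t\ge\frac12.\end{cases}
\end{equation}
The variance of $\cos\theta$ is $a(t):=1-t^2-b(t)>0$.

\begin{lemma}\label{le:ball}
For fixed $0<R<1$,
\[
\mu(B(R))=\exp\big(-n^2I(1-R^2)+o(n^2)\big).
\]
\end{lemma}
\begin{IEEEproof}
Put $t=1-R^2$. The ball corresponds to the closed set of measures with $|\int e^{i\theta}d\nu|\ge t$. On this set $\mathcal{E}\ge I(t)$, because $\mathcal{E}$ is rotation invariant and $I$ is increasing. Its interior contains $\nu_{t'}$ for all $t'>t$, and $I$ is continuous.
\end{IEEEproof}

Thus~\eqref{eq:old} gives $I(s)\le\cR(\delta)\le\cR_{\rm H}(s)$, where
\begin{align}
\cR_{\rm H}(s)&=I\big(\sqrt{(1+s)/2}\big)\nonumber\\
&=\tfrac14-\tfrac12\ln\big(2(1-s)\big)+\tfrac12\ln\big(2+\sqrt{2+2s}\big).\label{eq:RH}
\end{align}

\subsection{Local and Global Codes}

The next two lemmas are standard averaging and thinning arguments.

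\begin{lemma}\label{le:local}
Let $G\subset\UN$ have positive measure. If every subset of $G$ with pairwise chordal distances at least $\delta$ has at most $M$ elements, then $A_n(\delta)\le M/\mu(G)$.
\end{lemma}
\begin{IEEEproof}
Choose representatives of an optimal code and multiply them by one Haar random unitary matrix. On average $A_n(\delta)\mu(G)$ of them land in $G$.
\end{IEEEproof}

Let $\Delta_N$ be the optimal sphere packing density of $\mathbb{R}^N$.

\begin{lemma}\label{le:glue}
Suppose that a ball of radius $r$ contains $M$ points with pairwise distances at least $\delta$. If the ball is in $\PUN$, then $M\le4A_n(\delta)\mu(B(r+\delta))$. If it is in $\mathbb{R}^N$, then $M\le4\Delta_N(2(r+\delta)/\delta)^N$.
\end{lemma}
\begin{IEEEproof}
Let $p=\mu(B(r+\delta))$, and take $m=\lceil1/(2p)\rceil$ independent uniform translates of the configuration. Delete each point that lies within $r+\delta$ of the center of another translate. By the triangle inequality, the remaining points have pairwise distances at least $\delta$. Their expected number is at least $mM(1-(m-1)p)\ge M/(4p)$. The same construction on a large flat torus gives a periodic packing of density at least $\frac M4(\delta/(2(r+\delta)))^N$.
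\end{IEEEproof}

\section{Minimum-distance Bounds on $\PUN$}\label{sec:bounds}

\subsection{An Elias Bound for Every $n$}

We start with the classical argument of Rankin~\cite{Rankin} and of Elias and Bassalygo~\cite{Bassalygo}, which already helps for small systems.

\begin{proposition}\label{pr:elias}
Let $R_{\rm E}^2=1-\sqrt s$. For all $n\ge2$,
\begin{equation}\label{eq:elias}
A_n(\delta)\le\frac{2n^2-1}{\mu(B(R_{\rm E}))}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
Let $G=\{\mU:|\tau(\mU)|>\sqrt s\}$. Level sets of the nonconstant real analytic function $|\tau|^2$ have measure zero, so $\mu(G)=\mu(B(R_{\rm E}))$. For codewords in $G$, choose the phases so that $\tau(\mU)>\sqrt s$. The traceless matrices $\mU_0=\mU-\tau(\mU)\mI$ then satisfy
\[
\re\tau(\mU_0^\rmH\mV_0)=\re\tau(\mU^\rmH\mV)-\tau(\mU)\tau(\mV)<0
\]
for $\mU\ne\mV$. A real space of dimension $2D$ contains at most $2D+1$ vectors with pairwise negative inner products. Now apply Lemma~\ref{le:local}.
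\end{IEEEproof}

For fixed $n$, $\mu(B(R))$ is asymptotically proportional to $R^D$ as $R\to0$~\cite[Cor.~2]{YBT}. Since $R_{\rm E}\sim\delta/\sqrt2$ and $\underline\varrho\sim\delta/2$, the ratio of~\eqref{eq:elias} to the upper bound in~\eqref{eq:old} tends to $(2n^2-1)2^{-D/2}$ as $\delta\to0$. This is below $0.18$ for two qubits and below $5\cdot10^{-8}$ for three.

\subsection{The First Linear Programming Bound}

The irreducible characters of $\UN$ are indexed by the sets $h=\{h_1>\dots>h_n\}\subset\mathbb{Z}$. In terms of the eigenvalues $z_j$, Weyl's formulas read
\begin{equation}\label{eq:weyl}
\chi_h=\frac{\det[z_j^{h_i}]}{\det[z_j^{n-i}]},\qquad d_h=\chi_h(\mI)=\prod_{i<j}\frac{h_i-h_j}{j-i}.
\end{equation}
As in two-dimensional gauge theory~\cite{DouglasKazakov}, we view $h$ as a configuration of $n$ fermions on $\mathbb{Z}$. Write $h\sim h'$ if $h'$ arises by moving one particle to a vacant neighboring site. Let $x(\mU)=\re\tau(\mU)$. Multiplying the numerator in~\eqref{eq:weyl} by $\sum_j(z_j+z_j^{-1})$ gives Pieri's rule
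\begin{equation}\label{eq:pieri}
x\,\chi_h=\frac1{2n}\sum_{h'\sim h}\chi_{h'} .
\end{equation}
For a finite set $\Lambda$ of configurations, let $2n\lambda(\Lambda)$ be the largest adjacency eigenvalue of the graph induced on $\Lambda$. The following lemma is the spectral method of~\cite{BargNogin,Bachoc}, written for $\UN$.

\begin{lemma}\label{le:spectral}
If $\lambda=\lambda(\Lambda)>s$, then
\[
A_n(\delta)\le\frac{1-s}{\lambda-s}\sum_{h\in\Lambda}d_h^2 .
\]
\end{lemma}
\begin{IEEEproof}
Let $(c_h)$ be a nonnegative unit Perron eigenvector, and put $\psi=\sum_{h\in\Lambda}c_h\chi_h$. By~\eqref{eq:pieri}, $(x-\lambda)\psi$ is a nonnegative combination of characters outside $\Lambda$. Products and conjugates of characters are characters. Hence $P=(x-s)\psi\bar\psi$ is a nonnegative combination of irreducible characters. By orthonormality, the trivial character has coefficient $\int P\,d\mu=\lambda-s$.

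Take representatives of a code of size $K$. The character $\chi$ of a unitary representation $\pi$ satisfies $\sum_{\mU,\mV}\chi(\mU^\rmH\mV)=\|\sum_\mU\pi(\mU)\|_F^2\ge0$. By~\eqref{eq:sep}, $P(\mU^\rmH\mV)\le0$ for $\mU\ne\mV$. Therefore
\[
(\lambda-s)K^2\le\sum_{\mU,\mV}P(\mU^\rmH\mV)\le K(1-s)\psi(\mI)^2 .
\]
Finally, $\psi(\mI)^2\le\sum_{h\in\Lambda}d_h^2$ by Cauchy--Schwarz.
\end{IEEEproof}

As the number of particles grows, we must control both $\lambda(\Lambda)$ and all the dimensions $d_h$. We do so by confining the particles to short blocks. This fixes their large-scale density and leaves an eigenvalue problem that can be solved explicitly.

\begin{lemma}\label{le:blocks}
Let $Q_l=\{lL+1,\dots,lL+L\}$ for $l\in\mathbb{Z}$, and let the integers $0\le n_l\le L$ have sum $n$. Let $\Lambda$ consist of all $h$ with $|h\cap Q_l|=n_l$ for every $l$. Then
\[
\lambda(\Lambda)\ge\frac1n\sum_l\sum_{k=1}^{n_l}\cos\frac{\pi k}{L+1}.
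\]
\end{lemma}
\begin{IEEEproof}
A move between two blocks leaves $\Lambda$. The graph on $\Lambda$ is thus a Cartesian product over the blocks, and eigenvalues of the factors add. For $m$ particles in $\{1,\dots,L\}$, put
\[
w(h_1,\dots,h_m)=\det\Big[\sin\frac{\pi kh_i}{L+1}\Big]_{i,k=1}^m .
\]
The sine vectors are linearly independent, so $w\not\equiv0$. Expanding the determinant shows that the sum of $w$ over the $2m$ shifts $h_i\to h_i\pm1$ equals $2w\sum_{k=1}^m\cos\frac{\pi k}{L+1}$. A forbidden shift either makes two coordinates equal or reaches $0$ or $L+1$, and then $w$ vanishes. So $w$ is an eigenvector of the factor, with eigenvalue $2\sum_{k=1}^m\cos\frac{\pi k}{L+1}$.
\end{IEEEproof}

A \emph{profile} is a compactly supported measurable function $f:\mathbb{R}\to[0,1]$ with $\int f=1$. Define
\begin{align*}
S(f)&=\frac1\pi\int\sin\big(\pi f(p)\big)\,dp,\\
W(f)&=\frac32+\iint\ln|p-q|\,f(p)f(q)\,dp\,dq .
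\end{align*}

\begin{theorem}\label{th:first}
For every profile $f$ with $S(f)\ge s$, we have $\cR(\delta)\le W(f)$.
\end{theorem}
\begin{IEEEproof}
For $c>1$, the profile $f(p/c)/c$ has a strictly larger $S$, since $c\sin(y/c)>\sin y$ on $(0,\pi]$. Its value of $W$ is $W(f)+\ln c$. Letting $c\to1$, we may assume $S(f)>s$.

Let $\Phi(p)=\int_{-\infty}^pf$. Define $\Lambda_n$ as in Lemma~\ref{le:blocks}, with $L=\lfloor\sqrt n\rfloor$ and
\[
n_l=\big\lfloor n\Phi\big((l+1)L/n\big)\big\rfloor-\big\lfloor n\Phi(lL/n)\big\rfloor .
\]
These integers have sum $n$, and $0\le n_l\le L$ because $0\le f\le1$. Only $O(\sqrt n)$ of the intervals $[lL/n,(l+1)L/n]$ meet the support of $f$. In particular $|\Lambda_n|=e^{O(n)}$.

We first estimate the eigenvalue. Let $f_l$ be the mean of $f$ on the $l$th interval, so that $|n_l-Lf_l|<1$. Comparison with an integral gives, uniformly in $l$,
\[
\sum_{k=1}^{n_l}\cos\frac{\pi k}{L+1}=\frac L\pi\sin(\pi f_l)+O(1).
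\]
The sine is concave on $[0,\pi]$, so $\frac Ln\sin(\pi f_l)$ is at least the integral of $\sin(\pi f)$ over the interval. By Lemma~\ref{le:blocks},
\begin{equation}\label{eq:eig}
\lambda(\Lambda_n)\ge S(f)-O(n^{-1/2}).
\end{equation}

Next, let $h$ maximize $d_h$ in $\Lambda_n$, and put $p_i=h_i/n$. Exactly $\lfloor n\Phi(lL/n)\rfloor$ of the $p_i$ are at most $lL/n$. So the empirical distribution of the $p_i$ converges weakly to $f(p)\,dp$, and it stays in a fixed compact interval. By~\eqref{eq:weyl},
\[
\ln d_h^2=\sum_{i\ne j}\ln|p_i-p_j|-\sum_{i\ne j}\ln\frac{|i-j|}n .
\]
The last sum is $-\frac32n^2+o(n^2)$ by Stirling's formula. For $\varepsilon>0$, the first sum is at most
\[
\sum_{i,j}\ln\max\{|p_i-p_j|,\varepsilon\}-n\ln\varepsilon .
\]
This truncated kernel is continuous. Letting $n\to\infty$ and then $\varepsilon\to0$, weak and monotone convergence give
\[
\limsup_{n\to\infty}n^{-2}\ln d_h^2\le W(f).
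\]
By~\eqref{eq:eig}, $\lambda(\Lambda_n)-s$ is eventually bounded below by a positive constant. Lemma~\ref{le:spectral} then gives $A_n(\delta)\le e^{O(n)}d_h^2$.
\end{IEEEproof}

Two profiles give closed forms. The first has the Plancherel limit shape of~\cite{LoganShepp,VershikKerov} at each edge. The second is the semicircle of~\cite{DouglasKazakov}. The Bessel expression attached to it also occurs as a Wilson loop in~\cite{DaulKazakov}.

\begin{corollary}\label{co:first}
For $0<s\le\frac12$,
\begin{equation}\label{eq:arc}
\cR(\delta)\le s^2\ln\frac{2\sqrt e}s-\frac{3s^4}{16}.
\end{equation}
If $0<z\le\pi$ and $s\le2J_1(z)/z$, where $J_1$ is the Bessel function, then
\begin{equation}\label{eq:bessel}
\cR(\delta)\le\tfrac54-\ln z .
\end{equation}
\end{corollary}
\begin{IEEEproof}
Let $f$ be the density of $Y+s\cos\alpha$, with $Y$ uniform on $[-\frac12,\frac12]$ and $\alpha$ an independent uniform angle. Then $f(p)=\frac1\pi\arccos\big((|p|-\frac12)/s\big)$ when $\big||p|-\frac12\big|\le s$, and $f\in\{0,1\}$ elsewhere. Hence
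\[
S(f)=\frac2\pi\int_{-s}^s\sqrt{1-u^2/s^2}\,du=s .
\]
Let primes denote independent copies, and put $Z=s(\cos\alpha-\cos\alpha')\in[-1,1]$. Integrating over $Y$ and $Y'$ gives $W(f)=\mathbb{E}[\varphi(Z)-Z^2\ln|Z|]$, where
\[
\varphi(u)=\tfrac12(1+u)^2\ln(1+u)+\tfrac12(1-u)^2\ln(1-u).
\]
We have $\varphi(0)=\varphi'(0)=0$ and $\varphi''(u)=3+\ln(1-u^2)\le3-u^2$. Thus $\varphi(u)\le\frac32u^2-\frac1{12}u^4$.

The variable $|Z|$ has the law of $2s|\sin\alpha\sin\alpha'|$. Using $\mathbb{E}[\sin^2\alpha\ln|\sin\alpha|]=(1-\ln4)/4$, we find
\[
\mathbb{E}Z^2=s^2,\quad\mathbb{E}Z^4=\tfrac94s^4,\quad\mathbb{E}[Z^2\ln|Z|]=s^2\ln\tfrac{es}2 .
\]
This proves~\eqref{eq:arc}.

For~\eqref{eq:bessel}, take $f(p)=\frac z\pi\sqrt{1-z^2p^2/4}$ on $|p|\le2/z$. Then
\[
S(f)=\frac2{\pi z}\int_0^\pi\sin(z\sin\alpha)\sin\alpha\,d\alpha=\frac{2J_1(z)}z .
\]
For a semicircle law of radius $r$, the double integral of $\ln|p-q|$ is $\ln(r/2)-\frac14$. Hence $W(f)=\frac54-\ln z$.
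\end{IEEEproof}

\subsection{The Second Linear Programming Bound}

For spherical codes, it is classical to restrict to a cap before applying the LP bound~\cite{KL}. We restrict to matrices whose spectrum is close to $\nu_t$. Their Hermitian and skew-Hermitian parts lie near two spheres in $\mathbb{R}^{n^2}$ with different radii, and we use a separate kernel on each sphere.

\begin{theorem}\label{th:second}
Let $t,\sigma_1,\sigma_2\in[0,1)$ satisfy
\begin{equation}\label{eq:cond}
t^2+a(t)\sigma_1+b(t)\sigma_2\ge s .
\end{equation}
Then $\cR(\delta)\le I(t)+F(\sigma_1)+F(\sigma_2)$.
\end{theorem}
\begin{IEEEproof}
Write $a=a(t)$ and $b=b(t)$. By continuity of $F$, we may increase $\sigma_2$ slightly and assume that the left side of~\eqref{eq:cond} is $s+2\eta$ with $\eta>0$.

Decompose $\mU=t\mI+\mA+i\mB$ with $\mA,\mB$ Hermitian. For small $\varepsilon>0$, let
\[
G=\{\mU\in\UN:|\tau(\mA)|<\varepsilon,\ |\tau(\mB^2)-b|<\varepsilon\}.
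\]
These are open conditions on the eigenvalue distribution, and $\nu_t$ satisfies them. The large deviation lower bound gives
\begin{equation}\label{eq:shell}
\mu(G)\ge\exp\big(-n^2I(t)-o(n^2)\big).
\end{equation}
Since $(t\mI+\mA)^2+\mB^2=\mI$, we have $|\tau(\mA^2)-a|<3\varepsilon$ on $G$.

Consider $K$ codewords in $G$. For two of them, $\mU$ and $\mU'$, let $x_1$ be the cosine of the angle between $\mA$ and $\mA'$, and $x_2$ that between $\mB$ and $\mB'$. Angles are taken in the $n^2$-dimensional real space of Hermitian matrices. The trace of a product of two Hermitian matrices is real, so
\begin{align*}
\re\tau(\mU^\rmH\mU')&=t^2+t\,\tau(\mA+\mA')+\tau(\mA\mA'+\mB\mB')\\
&=t^2+ax_1+bx_2+O(\varepsilon),
\end{align*}
uniformly in $n$. For small $\varepsilon$, \eqref{eq:sep} shows that
\[
\ell:=a(x_1-\sigma_1)+b(x_2-\sigma_2)+\eta\le0
\]
whenever $\mU\ne\mU'$.

Let $g_1,g_2$ be given by Proposition~\ref{pr:kernel} for $\sigma_1,\sigma_2$ and $N=n^2$. Put $P=\ell\,g_1(x_1)g_2(x_2)$. By the Schur product theorem, each of
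\[
(x_1-\sigma_1)g_1g_2,\qquad(x_2-\sigma_2)g_1g_2,\qquad g_1g_2-1
\]
is a positive semidefinite kernel on the codewords. Hence so is $P-\eta$. Also $P\le0$ off the diagonal. Summing over all pairs,
\[
\eta K^2\le\sum_{\mU,\mU'}P\le K(1+\eta)g_1(1)g_2(1).
\]
Lemma~\ref{le:local} and~\eqref{eq:shell} now give $\cR(\delta)\le I(t)+F(\sigma_1)+F(\sigma_2)+2\varepsilon$. Let $\varepsilon\to0$.
\end{IEEEproof}

The choice $t=0$, $\sigma_1=\sigma_2=s$ returns~\eqref{eq:sphere}. The choice $\sigma_1=\sigma_2=0$ gives the exponent of~\eqref{eq:elias}. An intermediate choice gives the GV exponent plus a constant.

\begin{corollary}\label{co:second}
For $\frac12\le s<1$, we have $\cR(\delta)\le I(s)+\gamma$.
\end{corollary}
\begin{IEEEproof}
Take $t=s$, $\sigma_1=0$ and $\sigma_2=\frac12$. By~\eqref{eq:b}, the left side of~\eqref{eq:cond} is $s^2+s(1-s)=s$.
\end{IEEEproof}

The proofs of Theorems~\ref{th:first} and~\ref{th:second} use only~\eqref{eq:sep}. Both bounds therefore hold also for codes in $\UN$ with the distance $\|\mU-\mV\|$.

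\subsection{Small Minimum Distances}

Let $\xi=\limsup_{N\to\infty}N^{-1}\ln\Delta_N$ be the Euclidean sphere packing exponent.

\begin{theorem}\label{th:small}
As $\delta\to0$,
\[
\cR(\delta)=I(1-\delta^2)+\ln2+\xi+O(\delta^{2/3}).
\]
\end{theorem}
\begin{IEEEproof}
Put $r=\delta^{1/3}$. Let $\mH,\mH'$ be Hermitian, with eigenvalues $\alpha_j,\alpha_k'$ and orthonormal eigenvectors $u_j,u_k'$. For any function $q$,
\begin{equation}\label{eq:lip}
\|q(\mH)-q(\mH')\|_F^2=\sum_{j,k}|q(\alpha_j)-q(\alpha'_k)|^2|u_j^\rmH u'_k|^2 .
\end{equation}
In particular, $d(e^{i\mH},e^{i\mH'})\le\|\mH-\mH'\|$.

\emph{Upper bound.} The measure $\nu=\nu_{1-r^2}$ is supported on $|\theta|=O(r)$, and $\int(1-\cos\theta)\,d\nu=r^2$. So there is $r'=r(1+O(r^2))$ with $\frac12\int\theta^2d\nu<r'^2$. Write $\mU=e^{i\mH}$ with spectrum of $\mH$ in $(-\pi,\pi]$, and let $G=\{\mU:\|\mH\|<r'\}$. Since $\theta^2$ is continuous on the circle, \eqref{eq:shell} holds with $t=1-r^2$. The logarithms of codewords in $G$ are $\delta$-separated in a Euclidean ball of radius $r'$ and dimension $n^2$. Lemmas~\ref{le:local} and~\ref{le:glue} give
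\begin{align*}
\cR(\delta)&\le I(1-r^2)+\xi+\ln\frac{2(r'+\delta)}\delta\\
&=I(1-\delta^2)+\ln2+\xi+O(r^2+\delta/r).
\end{align*}

\emph{Lower bound.} Let $T$ be the set of traceless Hermitian matrices with $\|\mH\|\le r$ and operator norm at most $3r$. For a traceless Gaussian Hermitian matrix, the ratio of the operator norm to $\|\mH\|$ tends to $2\sqrt2<3$ in probability~\cite{AGZ}. So $T$ fills a fraction $1-o(1)$ of the $D$-dimensional ball of radius $r$.

Put $c=\sin(7r)/(7r)$. Averaging over translates of a nearly optimal periodic packing, we find for large $n$ at least $\frac12\Delta_D(2rc/\delta)^D$ points of $T$ with pairwise distances at least $\delta/c$. Their exponentials $e^{i\mH}$ lie in $B(r)$. For two of these points, $|\tau(e^{-i\mH'}e^{i\mH})-1|\le6r$. The optimal phase in~\eqref{eq:dist} thus satisfies $|\phi|\le7r$ for small $r$. Eigenvalues of $\mH$ and of $\mH'+\phi\mI$ differ by at most $13r$, so~\eqref{eq:lip} gives
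\[
d(e^{i\mH},e^{i\mH'})\ge c\|\mH-\mH'-\phi\mI\|\ge c\|\mH-\mH'\|\ge\delta .
\]
The middle inequality holds because $\mH-\mH'$ is traceless.

Stacking layers of a packing shows that $\Delta_{N+1}\ge\Delta_N/(N+1)$. Every $N$ is at most $O(\sqrt N)$ below a number $n^2-1$. Hence the upper limit defining $\xi$ is attained along $D=n^2-1$. By Lemmas~\ref{le:ball} and~\ref{le:glue},
\begin{align*}
\cR(\delta)&\ge I\big(1-(r+\delta)^2\big)+\xi+\ln\frac{2rc}\delta\\
&=I(1-\delta^2)+\ln2+\xi-O(r^2+\delta/r).
\end{align*}
Both errors are $O(\delta^{2/3})$.
\end{IEEEproof}

By~\cite[Thm.~1]{Zubrilina}, $\xi<\frac12\ln\frac e{2\pi}$. The excess of $\cR(\delta)$ over the GV exponent therefore has a limit strictly below $\frac12\ln\frac{2e}\pi=0.2742\ldots$ as $\delta\to0$. For the Hamming bound, the corresponding limit is $\ln2=0.6931\ldots$\,.

\section{Bounds on Codebook Distortion}\label{sec:dist}

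Let $\mathcal{D}^*(K)$ be the least mean squared distance from a Haar random gate to a codebook of size $K$. Let $\rho^*(K)$ be the least covering radius of such a codebook. In~\cite{YBT}, these are estimated for fixed $n$ and large $K$. At a fixed rate, Lemma~\ref{le:ball} and the usual random coding argument determine both limits.

\begin{proposition}
Let $\beta>0$ and $K_n=\lceil e^{\beta n^2}\rceil$. Then $\mathcal{D}^*(K_n)$ and $\rho^*(K_n)^2$ both converge to
\[
R_\beta^2=\begin{cases}1-\sqrt\beta,&\beta\le\frac14,\\ \frac12e^{1/2-2\beta},&\beta\ge\frac14.\end{cases}
\]
\end{proposition}
\begin{IEEEproof}
Note that $I(1-R_\beta^2)=\beta$. If $R<R_\beta$, then $K_n\mu(B(R))\to0$. Hence $\mathcal{D}^*(K_n)\ge(1-o(1))R^2$.

If $R_\beta<R<1$, then $K_n\mu(B(R))\ge e^{cn^2}$ for some $c>0$ and all large $n$. A maximal $\varepsilon$-separated set has at most $1/\mu(B(\varepsilon/3))=e^{O(n^2)}$ points. Each of them is farther than $R$ from all of $K_n$ independent Haar points with probability at most $\exp(-e^{cn^2})$. The union bound gives $\rho^*(K_n)\le R+\varepsilon$ for large $n$. Since $\mathcal{D}^*\le(\rho^*)^2$, the claim follows.
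\end{IEEEproof}

\section{Comparison of the Bounds}\label{sec:compare}

To compare with~\eqref{eq:sphere} at every distance, we need lower estimates for $F$.

\begin{lemma}\label{le:F}
For $0<s<1$, we have $2F(s)\ge s^2\ln(2\sqrt e/s)$. For $s\ge\frac12$, we have $dF/ds\ge\pi/(8(1-s))$.
\end{lemma}
\begin{IEEEproof}
Write $\eK=\eK_1+\eK_2$, where $\eK_1$ and $\eK_2$ are the integrals of $\sin^2\alpha$ and $\cos^2\alpha$ over $[0,\frac\pi2]$ with weight $(1-\kappa^2\sin^2\alpha)^{-1/2}$. Then $s=\kappa\eK_1/\eK$. The weight is increasing and at least one, so $\eK_1\ge\eK_2\ge\pi/4$. Thus $\eK^2\ge4\eK_1\eK_2\ge\pi\eK_1$, and
\begin{equation}\label{eq:ks}
s<\kappa\le2s,\qquad\kappa\eK\ge\pi s .
\end{equation}

Put $X=\eK\eK'/\pi$ and $Y=1+\kappa^2-2\kappa s$. Legendre's relation reads $\eK\eE'/\pi=\frac12+\kappa sX$, so~\eqref{eq:F} becomes $F=\frac12\ln(\eK\sqrt\kappa/\pi)+\frac12XY$. Let $\partial=(1-\kappa^2)\,d/d\kappa$. The standard derivatives of the elliptic integrals~\cite[\S19.4]{DLMF} give
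\begin{align*}
\partial\eK&=(\kappa-s)\eK,&\partial s&=(1-\kappa s)(\kappa-s)/\kappa,\\
\partial X&=2(\kappa-s)X-\tfrac1{2\kappa},&\partial Y&=-2\kappa(\kappa-s)^2 .
\end{align*}
Substituting, $\partial F=(1-\kappa s)(\kappa-s)X$. So $s$ increases with $\kappa$, and
\begin{equation}\label{eq:dF}
dF/ds=\kappa\eK\eK'/\pi .
\end{equation}

We have $\eK'\ge\ln(4/\kappa)$~\cite[\S19.9]{DLMF}. With~\eqref{eq:ks}, this gives $dF/ds\ge s\ln(2/s)$. Integration from $0$ proves the first claim.

The function $\kappa\eK(1-s)=\eE-(1-\kappa)\eK$ has $\kappa$-derivative $\eK\big(1-s-\frac{\kappa-s}{1+\kappa}\big)>0$. By~\eqref{eq:ks} it is at least $\pi/4$ at $s=\frac12$, and hence for all $s\ge\frac12$. The second claim follows from~\eqref{eq:dF} and $\eK'\ge\pi/2$.
\end{IEEEproof}

\begin{theorem}\label{th:compare}
For every $0<\delta<1$, the function in~\eqref{eq:star} satisfies
\[
I(s)\le\cR(\delta)\le\cR^*(s)\le I(s)+\gamma
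\]
and
\[
\cR^*(s)<\min\{\cR_{\rm H}(s)-0.36,\ 2F(s)\}.
\]
\end{theorem}
\begin{IEEEproof}
The GV bound and Corollaries~\ref{co:first} and~\ref{co:second} give $I(s)\le\cR(\delta)\le\cR^*(s)$.

Let $s\le\frac12$. Lemma~\ref{le:F} gives $2F(s)-\cR^*(s)\ge3s^4/16>0$. The functions $s^2(\ln\frac2s-\frac12)$ and $s(\ln\frac2s+\frac12)$ increase on $(0,\frac12]$. At $s=\frac12$ they are below $0.23$ and $1$, respectively. Hence $\cR^*(s)<I(s)+\gamma$ and $\cR^*(s)<s$. Applying $\ln y\le y-1$ in~\eqref{eq:RH} gives
\[
\cR_{\rm H}(s)\ge s-\tfrac14+\tfrac12\ln(2+\sqrt2)>s+0.36 .
\]

Let $s>\frac12$, so that $\cR^*(s)=I(s)+\gamma$. By~\eqref{eq:RH},
\[
\cR_{\rm H}(s)-\cR^*(s)\ge\tfrac12\ln(2+\sqrt3)-\gamma>0.38 .
\]
The function $2F-I-\gamma$ equals $\gamma-\frac14>0$ at $s=\frac12$. By Lemma~\ref{le:F}, its derivative is at least $(\frac\pi4-\frac12)/(1-s)>0$.
\end{IEEEproof}

Since $0.36>\frac12\ln2$ and $\gamma<0.3967\ln2$, this proves the factors stated in the abstract.

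Table~\ref{tab} evaluates the formulas, with the values of $F$ taken from~\cite[Table~2]{Salmon}. The new bound is~\eqref{eq:arc} in the first two rows and~\eqref{eq:bessel} in the third. In the fourth row it is Theorem~\ref{th:second} with $t=(\sqrt7-1)/2$, $\sigma_1=0$ and $\sigma_2=\frac14$. In the last two rows it is Corollary~\ref{co:second}. The gain over the spherical bound is small when $\delta$ is close to $1$. In the last three rows, the gap between the best earlier bound and the GV exponent shrinks by about $60\%$.

\begin{table}[t]
\centering
\caption{Bounds on $\cR(\delta)$ in nats, rounded to four decimals}
\label{tab}
\begin{tabular}{c|c|c|cc}
\hline
$\delta^2$ & GV (lower) & This paper & Hamming~\cite{YBT} & Sphere~\cite{Salmon}\\
\hline
0.90 & 0.0100 & \textbf{0.0349} & 0.5801 & 0.0352\\
0.75 & 0.0625 & \textbf{0.1605} & 0.6851 & 0.1674\\
0.50 & 0.2500 & \textbf{0.4547} & 0.9085 & 0.5498\\
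0.25 & 0.5966 & \textbf{0.8526} & 1.2733 & 1.2416\\
0.10 & 1.0547 & \textbf{1.3296} & 1.7415 & 2.1579\\
0.05 & 1.4013 & \textbf{1.6762} & 2.0913 & 2.8510\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{sec:concl}

We derived two LP bounds for codes in $\PUN$. Together they improve the kissing-radius Hamming bound and the optimal spherical Delsarte bound by factors exponential in $n^2$, at every minimum distance in $(0,1)$. We also expressed the small-distance behavior of the optimal rate through the Euclidean packing exponent, and found the limiting distortion and covering radius. The theorems concern fixed $\delta$ and growing $n$, while Proposition~\ref{pr:elias} and Lemmas~\ref{le:spectral} and~\ref{le:blocks} hold for each $n$. The exact value of $\cR(\delta)$ remains open, as does the optimal profile in Theorem~\ref{th:first}.

\end{document}
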